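\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\LP}{\textnormal{LP}}
\newcommand{\ext}{\textnormal{\textsf{ext}}}
\newcommand{\supp}{\textnormal{\textsf{supp}}}
\newcommand{\cl}{\textnormal{cl}}
\newcommand{\Peel}{\textnormal{\textsf{Peel}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bin Packing with Arbitrary Matroids and Boundedly Many Items per Bin\\
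can be Approximated within $O(\log \OPT)$ Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bin Packing with Matroid. Items of sizes in $(0,1]$ must be packed in as few unit bins as
possible, and every bin must be independent in a matroid that is accessed through an oracle.

Our main result is a deterministic algorithm that uses $\OPT+O(\log\OPT)$ bins for \emph{every}
matroid, provided that at most a constant number $k$ of items fit in a bin. This holds, for example,
when the sizes are bounded away from zero. No smaller additive error is known for classic Bin
Packing, even for $k=3$. The guarantee extends to the intersection of any fixed number of matroids.
For one matroid the error is polynomial in $k$, and the running time on $n$ items is $n^{O(k)}$. We
show that this exponent is optimal up to a constant factor: even an additive error of
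$\OPT^{1-\eps}$ requires $n^{\Omega(\eps k)}$ oracle queries. In particular, no polynomial-time
algorithm attains such an error for general matroids and unrestricted sizes.

The algorithm packs one bin at a time, guided by a quadratic regularization of the configuration-LP.
The analysis rests on a \emph{removal lemma}, which may be of use elsewhere: a fractional perfect
matching with small codegrees in a hypergraph contains an edge whose vertices can be deleted so that
the remaining vertices still have an exact fractional perfect matching.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In the \emph{bin packing (BP)} problem, a set of items has to be split into a minimum number of
subsets of total size at most one. Many applications also restrict which items may share a bin.
This paper deals with restrictions that are expressed by an arbitrary matroid.

Formally, a \emph{bin packing with matroid (BPM)} instance is a triple $\cI=(I,s,\cM)$, where $I$ is
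a set of $n$ items, $s:I\to(0,1]$ assigns rational sizes, and $\cM$ is a loopless matroid on $I$,
given by an independence oracle. A \emph{configuration} is a non-empty independent set $C$ with
$s(C)\le1$.\footnote{For a function or a vector $f$ on $I$ and $C\subseteq I$, we write $f(C)$ for the
sum of the values of $f$ on $C$. Also, $[m]=\{1,\ldots,m\}$.} A \emph{packing} is a partition of $I$
into configurations, called \emph{bins}, and the goal is to minimize their number. In a
\emph{$p$-BPM} instance there are $p$ matroids, and a configuration has to be independent in each
of them. An instance has \emph{width} $k$ if no configuration has more than $k$ items. This is the
case when all sizes exceed $\frac1{k+1}$, and also when one of the matroids has rank at most $k$.

As an illustration, consider unit-time jobs that share a memory of fixed capacity, where each job
can run only on its own list of processors. A set of jobs can run together if it fits in the memory
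and can be matched to distinct processors. The second condition defines a transversal matroid, so
finding a shortest schedule is an instance of BPM.

Let $\OPT=\OPT(\cI)$ be the minimum number of bins, and let $\LP(\cI)\le\OPT(\cI)$ be the value of the
configuration-LP (see Section~\ref{sec:prelim}). Classic BP can be solved in polynomial time with
$\OPT+O(\log\OPT)$ bins~\cite{HR17}. Doron-Arad, Kulik and Shachnai~\cite{DKS22} asked whether a
matroid constraint makes the problem harder. For \emph{partition} matroids they obtained
$\OPT+O(\OPT/(\ln\ln\OPT)^{1/17})$ bins. They left open whether the error can be reduced to
$O(\OPT^{1-\eps})$, and they pointed to general matroids as being beyond the reach of their method.
We show that for general matroids the answer depends on the width. Our main result is the following.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given $k\ge2$ and a BPM instance $\cI$ of width $k$, returns
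in time $|\cI|^{O(k)}$ a packing in at most
\[
\LP(\cI)+O\big(k^{16}\log(k\cdot\OPT(\cI))\big)
\]
bins. Thus, for every fixed $k$, it runs in polynomial time and has additive error $O(\log\OPT)$.
\end{theorem}

Here $|\cI|$ is the encoding length of the items and their sizes. The restriction to constant width
retains the known difficulty of BP. No error of $o(\log\OPT)$ is known for width three, and instances
of width three determine the additive integrality gap of BP up to a constant factor and a polynomial
change in $\OPT$~\cite{DA26}. The theorem also applies to growing $k$. For instance, the integrality
gap is polylogarithmic for every matroid when all sizes are at least $1/\mathrm{polylog}(\OPT)$.

The same algorithm handles several matroids at once.

\begin{theorem}
\label{thm:many}
For all fixed $p$ and $k$, there is a deterministic polynomial-time algorithm that packs any $p$-BPM
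instance $\cI$ of width $k$ in at most $\LP(\cI)+O(\log(2\cdot\OPT(\cI)))$ bins.
\end{theorem}

Finally, the dependence of the running time on the width cannot be avoided, even if a far larger
error is allowed.

\begin{theorem}
\label{thm:lower}
Fix $\eps\in(0,1)$ and an even $k\ge4$. Consider a randomized algorithm that, for every BPM instance
of width $k$, returns with probability at least $\frac12$ a packing in at most $\OPT+\OPT^{1-\eps}$
bins. Then, for infinitely many $n$, the algorithm makes $\Omega\big(n^{\eps(k/2-1)}\big)$ oracle
queries on some instance with $n$ items. The hidden constant depends on $k$ and $\eps$.
\end{theorem}

Hence, for general matroids, a logarithmic error is attainable in polynomial time for every constant
width, whereas an error of $O(\OPT^{1-\eps})$ is not attainable in polynomial time when the width is
unrestricted. We stress that our upper bounds give nothing for instances whose width is comparable to
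$\OPT$, so they do not subsume the result of~\cite{DKS22}, which allows arbitrarily small items. The
constants and the exponent $16$ have not been optimized.

\subsection{Techniques}
\label{sec:techniques}

The additive approximations for BP~\cite{KK82,EPR13,HR17} treat the items of a configuration as slots,
each of which can hold any smaller item. It then suffices to buy enough slots above every size
threshold, and these requirements form a single chain of linear constraints. With a matroid, the
items that a slot can hold depend on everything else in the bin. Moreover, they change whenever
another slot of the bin is refilled. So there is no fixed chain of constraints to preserve.

We therefore do not round a fractional solution. Instead, we attach a \emph{potential} $\Phi(S)$ to
the set $S$ of unpacked items, and repeatedly pack the bin that leaves the smallest potential. The
potential is the optimum of the configuration-LP of $S$ with an added quadratic penalty. For a
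fractional packing $x$, the \emph{codegree} $x(u,v)$ is the total weight of the configurations that
contain both $u$ and $v$. The penalty is proportional to $\frac1{|S|}\sum_{u\ne v}x(u,v)^2$. The
analysis has two parts.

The first part, \emph{spreading}, shows that small codegrees can be bought for a number of bins that
does not depend on $|S|$. This is the only place where sizes and matroids play a role. We argue in
the dual, where we lower the prices of the items until every priced item has many equally valuable
substitutes, whatever the rest of its bin may be. The total reduction in price is bounded in terms of
the length of the longest \emph{ladder}, a triangular pattern of failed substitutions. In a matroid,
ladders are short because their items are independent. The argument can be viewed as a dual version
of linear shifting~\cite{FL81}.

The second part, \emph{removal}, concerns arbitrary hypergraphs. It is classical that a fractional
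perfect matching with small codegrees can be rounded to a matching that misses a small fraction of
the vertices~\cite{FR85,Kahn96}. Such a loss is too large for our purposes, since nothing is known
about the missed vertices. We show that \emph{one} edge can be taken with no loss at all. Once its
vertices are deleted, a bounded reweighting of the other edges again covers every remaining vertex
exactly once. Small codegrees imply that the required correction is well conditioned outside a
subspace of small dimension. Within this subspace we use a variant of the change of density of
Lewis~\cite{Lewis78}.

Together, the two parts give a bin that decreases the potential by at least $1-O(1/|S|)$. The
logarithmic error is the resulting harmonic sum.

\subsection{Prior Work}
\label{sec:prior}

The first asymptotic approximation scheme for BP is due to Fernandez de la Vega and
Lueker~\cite{FL81}. Karmarkar and Karp~\cite{KK82} obtained an additive error of $O(\log^2\OPT)$,
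which was lowered to $O(\log\OPT\log\log\OPT)$ in~\cite{R13} and to $O(\log\OPT)$ in~\cite{HR17}. For
constant width, a logarithmic error already follows from~\cite{KK82}, and a proof through the
discrepancy of permutations appears in~\cite{EPR13}. Recently it was shown that the additive
integrality gap is unbounded and that every constant error is NP-hard to achieve~\cite{OAI26}. Both
bounds were strengthened to $\Omega(\log^*\OPT)$ for width three~\cite{DA26}, and a gap of
$\Omega(\sqrt{\log n/\log\log n})$ for width three is given in~\cite{Slot26}. These lower bounds
carry over to BPM.

Asymptotic schemes are known for uniform matroids~\cite{EL10}, for partition matroids with unit
capacities~\cite{DKS21}, and for all partition matroids~\cite{DKS22}. The last of these is the work
closest to ours. We know of no published additive guarantee for a general matroid.

Without sizes, BPM becomes matroid partitioning, which is solvable in polynomial time~\cite{E65}, and
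$p$-BPM becomes matroid intersection coloring (see~\cite{AMPSZ26} for recent algorithms). Taking all
sizes equal to $\frac1k$ in Theorem~\ref{thm:many} shows that the intersection of $p$ matroids of rank
at most $k$ can be colored with only logarithmically more colors than its fractional chromatic
number. B\'erczi et al.~\cite{BLRT26} balance the weights of a given number of disjoint bases up to
the largest weight of an element. In terms of BPM, this keeps the number of bins and lets each bin
overflow by one item.

Several of our tools have earlier counterparts. Ladders are the order property of model theory
(see~\cite{MS14}). Our bound on their length for several matroids is in the spirit of the
representative sets of Huang and Ward~\cite{HW20}. The proof of Theorem~\ref{thm:lower} adapts the
paving matroids of~\cite{DKS24}, which hide a basis of a prescribed weight from an oracle algorithm.

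\subsection{Organization of the Paper}

Section~\ref{sec:prelim} introduces the abstract setting in which we work.
Section~\ref{sec:overview} presents the algorithm and the lemmas on which its analysis is based. The
two main components, spreading and removal, are described in Sections~\ref{sec:spread}
and~\ref{sec:removal}. Section~\ref{sec:lower} contains the lower bounds, and
Section~\ref{sec:discussion} lists open problems. Complete proofs of all statements are collected in
the Appendix.

\section{Preliminaries}
\label{sec:prelim}

A \emph{packing system} is a pair $(I,\cC)$, where $\cC$ is a family of non-empty subsets of $I$,
called \emph{configurations}. The family contains all singletons and is closed under taking non-empty
subsets. Packings and $\OPT$ are defined as before. For $S\subseteq I$, let $\cC(S)$ be the set of
configurations contained in $S$. The \emph{fractional packings} of $S$ form the polytope
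\[
P(S)=\Big\{x\in\R_{\ge0}^{\cC(S)}~\Big|~\sum_{C\ni u}x_C=1~~\forall u\in S\Big\}.
\]
We write $\|x\|=\sum_Cx_C$ and $\supp(x)=\{C\mid x_C>0\}$. The value of the \emph{configuration-LP}
of $S$ is $\LP(S)=\min\{\|x\|\mid x\in P(S)\}$.

For a set $J\subseteq I$, possibly empty, the items that \emph{extend} $J$ are
\[
\ext(J)=\{u\in I\setminus J\mid J\cup\{u\}\in\cC\}.
\]

\begin{definition}
\label{def:ladder}
Given a linear order $\prec$ on $I$, a \emph{ladder of length $m$} consists of items
$u_1\prec\cdots\prec u_m$ and sets $J_1,\ldots,J_m\subseteq I$ such that
\[
u_i\in\ext(J_i)\quad\forall i\in[m],\qquad\qquad u_j\notin\ext(J_i)\quad\forall\,1\le j<i\le m .
\]
A packing system is a \emph{$(k,d)$-system} if every configuration has at most $k$ items and, for
some linear order, every ladder has length at most $d$.
\end{definition}

In words, $u_i$ completes $J_i$ to a configuration, and no earlier item of the ladder can take its
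place. When the items are ordered by size, such a failure cannot be blamed on the capacity of the
bin. This leads to the next result.

\begin{lemma}
\label{lem:ladder}
The configurations of a BPM instance of width $k$ form a $(k,k)$-system. The configurations of a
$p$-BPM instance of width $k$ form a $\big(k,(p+1)^{pk}\big)$-system.
\end{lemma}

The proof is given in Appendix~\ref{app:overview}. By Lemma~\ref{lem:ladder}, it suffices to design an
algorithm for $(k,d)$-systems. The algorithm will only test membership in $\cC$, and does not need to
know the order.

\section{Approximation Algorithm for $(k,d)$-Systems}
\label{sec:overview}

Fix a $(k,d)$-system $(I,\cC)$ with $k\ge2$ and $n=|I|\ge1$. We use the parameters
\begin{equation}
\label{eq:params}
\delta=\frac{1}{135^2\,k^5},\qquad T=\frac{8k^2}{\delta},\qquad
K=\frac{2dT}{\delta}=16\cdot135^4\cdot d\,k^{12}.
\end{equation}
Note that $T$ is an integer. For $S\subseteq I$, a vector $x\in\R^{\cC(S)}$, and distinct $u,v\in S$,
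define
\[
x(u,v)=\sum_{C\supseteq\{u,v\}}x_C,\qquad\qquad\Psi(x)=\sum_{u\ne v}x(u,v)^2,
\]
where the second sum ranges over ordered pairs. Thus $\Psi$ is a convex quadratic form.

\begin{definition}
\label{def:potential}
The \emph{potential} of a non-empty set $S\subseteq I$ is
\begin{equation}
\label{eq:potential}
\Phi(S)=\min\Big\{\|x\|+\frac{K}{|S|}\cdot\Psi(x)~\Big|~x\in P(S)\Big\},
\end{equation}
and $\Phi(\emptyset)=0$. A minimizer in~\eqref{eq:potential} is a \emph{regularized packing} of $S$.
\end{definition}

The constraints of~\eqref{eq:potential} are linear, so the Karush--Kuhn--Tucker conditions give a
price for every item.

\begin{observation}
\label{obs:kkt}
Let $x$ be a regularized packing of $S$, and let $\kappa=K/|S|$. There is $y\in\R^S$ such that
\begin{equation}
\label{eq:kkt}
y(C)\le1+4\kappa\sum_{\{u,v\}\subseteq C}x(u,v)\qquad\forall C\in\cC(S),
\end{equation}
with equality for $C\in\supp(x)$. Here the sum ranges over unordered pairs of distinct items, and the
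right-hand side is the partial derivative of the objective with respect to $x_C$. Multiplying by $x_C$
and summing gives $y(S)=\|x\|+2\kappa\Psi(x)$.
\end{observation}

The first component of the analysis shows that the penalty costs only a constant number of bins, and
that it forces the codegrees to be small on average. It is discussed in Section~\ref{sec:spread}.

\begin{lemma}[Spreading]
\label{lem:spread}
Every non-empty $S\subseteq I$ satisfies $\Phi(S)\le\LP(S)+K\delta$. Moreover, every regularized
packing $x$ of $S$ satisfies $\Psi(x)\le\delta|S|$.
\end{lemma}

The second component, discussed in Section~\ref{sec:removal}, makes no use of ladders. It holds for
every hypergraph whose edges are non-empty and have at most $k$ vertices.

\begin{lemma}[Removal]
\label{lem:removal}
Let $S\ne\emptyset$, and let $x\in P(S)$ satisfy $\Psi(x)\le\delta|S|$. Then there are $E\in\supp(x)$
and numbers $c_C\in[-1,1]$, one for each $C\in\supp(x)$ with $C\cap E=\emptyset$, such that:
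\begin{enumerate}
\item The weights $(1+c_C)\,x_C$ on these configurations form a fractional packing of $S\setminus E$.
\item $\sum_Cx_C\,c_C^2\le1$.
\end{enumerate}
\end{lemma}

Suppose that $x$ is a regularized packing. The reweighting in Lemma~\ref{lem:removal} stays within
$\supp(x)$, so by Observation~\ref{obs:kkt} its first-order effect on the objective is exactly
$-y(E)\le-1$. Property~2 bounds its second-order effect. This is formalized in the next lemma.

\begin{lemma}
\label{lem:progress}
For every non-empty $S\subseteq I$ there is $E\in\cC(S)$ such that
\[
\Phi(S\setminus E)\le\Phi(S)-1+\frac{2Kk^3}{|S|}.
\]
\end{lemma}

Algorithm $\Peel$ finds such a configuration by trying all of them. Its pseudocode appears in
Algorithm~\ref{alg:peel}.

\begin{algorithm}[h]
\caption{$\Peel(I,\cC,k,d)$}
\label{alg:peel}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{A $(k,d)$-system $(I,\cC)$, given by a membership oracle}
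\Output{A packing of $I$}
List $\cC$ by testing all subsets of at most $k$ items, and set $S\leftarrow I$\;
\While{$S\ne\emptyset$}{
Compute $\Phi(S\setminus C)$ for every $C\in\cC(S)$, and let $E$ attain the minimum\;
Pack $E$ in a new bin, and set $S\leftarrow S\setminus E$\;
}
Return the bins\;
\end{algorithm}

\begin{theorem}
\label{thm:system}
Given a $(k,d)$-system, Algorithm~\ref{alg:peel} returns a packing in at most
\[
\LP(I)+3Kk^3(1+\ln n)=\LP(I)+O\big(d\,k^{15}\log(2n)\big)
\]
bins. Its running time is polynomial in $(n+1)^k$ and $\log d$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:many} follow from Theorem~\ref{thm:system},
Lemma~\ref{lem:ladder}, and the inequality $n\le k\cdot\OPT$. The proofs of
Lemma~\ref{lem:progress} and of these three theorems are given in Appendix~\ref{app:overview}.

\section{Spreading a Fractional Packing}
\label{sec:spread}

To prove Lemma~\ref{lem:spread}, we turn the prices of Observation~\ref{obs:kkt} into a feasible
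solution for the dual of the configuration-LP. The prices violate the dual constraint of a
configuration only to the extent that its items have large codegrees. An item cannot have a large
codegree with many other items. So if each item of a configuration had $T$ substitutes of no lower
price, we could exchange the items one by one and reach a configuration with small codegrees. The next
lemma provides these substitutes after a bounded reduction of the prices.

\begin{lemma}
\label{lem:substitutes}
For every $S\subseteq I$ and $z\in(-\infty,1]^S$ there is $w\in[0,1]^S$ with the following
properties.
\begin{enumerate}
\item $w(S)\ge z(S)-dT$.
\item If $u\in S$ has $w_u>0$ and $J\subseteq S$ satisfies $u\in\ext(J)$, then at least $T$ items
$v\in S\cap\ext(J)$ have $z_v\ge w_u$.
\end{enumerate}
\end{lemma}

The reason is that, at each price level, any set of more than $dT$ items that lack substitutes
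contains a ladder of length greater than $d$. Property~2 holds for all sets $J$ simultaneously. This
is what allows us to exchange several items of the same bin.

Now let $x$, $y$ and $\kappa$ be as in Observation~\ref{obs:kkt}. For $u\in S$ define
\begin{equation}
\label{eq:z}
\beta_u=\Big(\sum_{v\ne u}x(u,v)^2\Big)^{1/2},\qquad\qquad
z_u=y_u-\frac{4\kappa k}{\sqrt T}\,\beta_u .
\end{equation}
Applying~\eqref{eq:kkt} to singletons shows that $z_u\le y_u\le1$. The discount in~\eqref{eq:z} pays
for the codegrees that remain after the exchanges.

\begin{lemma}
\label{lem:feasible}
Let $w$ be the vector given by Lemma~\ref{lem:substitutes} for the vector $z$ in~\eqref{eq:z}. Then
$w(C)\le1$ for all $C\in\cC(S)$.
\end{lemma}

Lemma~\ref{lem:spread} then follows from weak duality. The proofs are given in
Appendix~\ref{app:spread}.

\section{Removing a Configuration}
\label{sec:removal}

Fix $S$ and $x$ as in Lemma~\ref{lem:removal}, and let $\cF=\supp(x)$. For functions
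$f,g:\cF\to\R$ define
\[
\langle f,g\rangle=\sum_{C\in\cF}x_Cf(C)g(C),\qquad\|f\|_2=\langle f,f\rangle^{1/2},\qquad
\|f\|_1=\sum_{C\in\cF}x_C|f(C)| .
\]
The admissible reweightings form the convex set $B=\{c\in[-1,1]^{\cF}\mid\|c\|_2\le1\}$. We measure
functions on $\cF$ by the corresponding norm,
\begin{equation}
\label{eq:N}
N(f)=\max_{c\in B}\,\langle c,f\rangle\le\min\{\|f\|_1,\|f\|_2\}.
\end{equation}
For $y\in\R^S$, let $|y|$ be its Euclidean length, and let $\hat y:\cF\to\R$ be the function
$\hat y(C)=y(C)$.

Deleting a configuration $E$ destroys all configurations that meet $E$, and so it leaves a deficit on
their other items. If no admissible reweighting fills this deficit, then some vector $y$ certifies
the failure. For such a vector, the configurations near $E$ must carry a substantial part of
$N(\hat y)$. Our aim is to find an $E$ that rules this out for all $y$ at once.

Let $A$ be the symmetric matrix with entries $A_{uv}=x(u,v)$ for $u\ne v$ and with zero diagonal. Let
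$M=\mathrm{Id}+A$. Since $x\in P(S)$,
\begin{equation}
\label{eq:M}
(My)_u=\sum_{C\ni u}x_C\,\hat y(C),\qquad\qquad y^{\top}M\tilde y=\langle\hat y,\hat{\tilde y}\rangle
\qquad\forall\,y,\tilde y\in\R^S .
\end{equation}
Let $W$ be the span of the eigenvectors of $M$ with eigenvalue below $\frac12$. We write each
$y\in\R^S$ as $y=a+b$, where $a\in W$ and $b\in W^{\perp}$, and we refer to $a$ and $b$ as the
\emph{slow} and the \emph{fast} parts of $y$.

\begin{lemma}
\label{lem:parts}
It holds that $\dim W\le4\delta|S|$. Furthermore, the slow and fast parts of every $y\in\R^S$ satisfy
\[
N(\hat a)\le3\sqrt k\cdot N(\hat y),\qquad\qquad|b|\le3\sqrt k\cdot N(\hat y).
\]
\end{lemma}

The fast part has a small average over the neighbors of a typical item, by the Cauchy--Schwarz
inequality. For the slow part we use only the dimension of $W$. The next lemma states that the
functions in a subspace of small dimension are uniformly small on most configurations.

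\begin{lemma}
\label{lem:lewis}
For every subspace $X\subseteq\R^{\cF}$ of dimension $r$, there are numbers
$\lambda_C\ge0$, $C\in\cF$, such that
\[
|f(C)|\le\lambda_C\cdot N(f)\quad\forall f\in X,\ C\in\cF,\qquad\qquad
\sum_{C\in\cF}x_C\lambda_C\le r+\sqrt{r\,\|x\|}.
\]
\end{lemma}

We apply Lemma~\ref{lem:lewis} to $X=\{\hat a\mid a\in W\}$. With $\beta_u$ defined from $x$ as
in~\eqref{eq:z}, let
\begin{equation}
\label{eq:gamma}
\gamma_u=\beta_u+\sum_{C\ni u}x_C\lambda_C\qquad\forall u\in S .
\end{equation}
The configuration that we remove is found by averaging.

\begin{lemma}
\label{lem:choice}
There is $E\in\cF$ such that $\lambda_E+\gamma(E)\le\frac1{15\sqrt k}$.
\end{lemma}

Fix such a configuration $E$. Let $\cF_1$ be the set of configurations in $\cF$ that meet $E$, and let
$\cF_0=\cF\setminus\cF_1$. A certificate of failure is a vector on $S\setminus E$ only, so we are free
to choose its values on $E$. A suitable choice makes its mass near $E$ small.

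\begin{lemma}
\label{lem:extend}
Every $y\in\R^{S\setminus E}$ has an extension to $S$ that satisfies
\[
|y(E)|\le\tfrac15N(\hat y),\qquad\qquad\|\hat y\cdot\one_{\cF_1}\|_1\le\tfrac25N(\hat y).
\]
\end{lemma}

Lemma~\ref{lem:removal} follows from Lemma~\ref{lem:extend} by a separation argument. All proofs for
this section are given in Appendix~\ref{app:removal}.

\section{Lower Bounds}
\label{sec:lower}

\subsection{The Running Time}

We describe the instances used for Theorem~\ref{thm:lower}. Let $k=2j$, let $h$ be a multiple of $j$,
and let $L\ge1$ be an integer. The set of \emph{types} is $\Theta=\{\pm1,\ldots,\pm h\}$. There are
$L$ items of each type $t$, all of size $\frac1k+\frac{t}{2k^2h}$. Every size exceeds $\frac1{k+1}$,
and $k$ items fit in a bin if and only if their types sum to at most zero.

Let $\Pi$ be a family of $k$-subsets of $\Theta$, each of sum zero. A set of items is independent in
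$\cM_\Pi$ if its items have distinct types and one of the following holds:
\begin{itemize}
\item it has fewer than $k$ items;
\item it has $k$ items, and their types have a non-zero sum;
\item its set of types belongs to $\Pi$.
\end{itemize}
A bin of $k$ items whose types sum to zero is called \emph{exact}. The oracle reveals $\Pi$ only when
it is asked about one of its members. On the other hand, a good packing cannot avoid exact bins. Let
$m=2hL/k$ be the number of items divided by $k$.

\begin{lemma}
\label{lem:hard}
For every $\Pi$, the set system $\cM_\Pi$ is a matroid. Any packing without an exact bin has at least
$m+\frac{m}{k^2h}$ bins.
\end{lemma}

We obtain Theorem~\ref{thm:lower} by letting $\Pi$ be a random partition of $\Theta$ into symmetric
sets. The proofs are given in Appendix~\ref{app:lower}.

\subsection{The Additive Error}

The logarithm in Theorem~\ref{thm:system} is the correct order for $(k,d)$-systems. This is a
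reformulation of the lower bound of~\cite{NNN12,EPR13} for algorithms that round up items, and we
include the short deduction in Appendix~\ref{app:lower}.

\begin{proposition}
\label{prop:tight}
For infinitely many $n$ there is a $(3,3)$-system with $n$ items for which
$\OPT-\LP(I)=\Omega(\log n)$.
\end{proposition}

These systems are not claimed to arise from BPM instances. An improvement of
Theorem~\ref{thm:main} to $o(\log\OPT)$ is therefore not excluded, but it would also improve the best
known bound for classic BP.

\section{Discussion}
\label{sec:discussion}

We have shown that, when the width is constant, any fixed number of arbitrary matroid constraints
can be added to Bin Packing while keeping the additive error logarithmic. For oracle algorithms, the
bound on the width is also necessary. The proof uses very little about the problem: the removal
lemma holds for all hypergraphs of bounded rank, and the spreading lemma needs only short ladders.
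The same analysis therefore applies to any other constraint with short ladders.

The main question that we leave open concerns unbounded width. Theorem~\ref{thm:lower} is a statement
about oracle algorithms, and it does not bound the integrality gap from below. Is the gap for a single
matroid polylogarithmic in $\OPT$, independently of $k$? Our removal lemma requires codegrees that are
polynomially small in $k$, so a positive answer seems to call for a different argument.

Theorem~\ref{thm:lower} also says nothing about explicitly represented matroids. It would be
interesting to know whether the running time of Theorem~\ref{thm:main} can be reduced to
$f(k)\cdot|\cI|^{O(1)}$ for graphic or linear matroids. Finally, for $p$ matroids our error is
exponential in $k$, due to Lemma~\ref{lem:ladder}. We do not know whether a polynomial dependence
suffices for $p=2$.

\appendix

\section{Omitted Proofs of Sections~\ref{sec:prelim} and~\ref{sec:overview}}
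\label{app:overview}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Order the items by non-decreasing size, breaking ties arbitrarily, and consider a ladder
$u_1,\ldots,u_m$, $J_1,\ldots,J_m$. Let $\cl_q$ be the closure operator of the $q$-th matroid. Since
$J_i\cup\{u_i\}$ is a configuration, $J_i$ is independent in every matroid, $|J_i|\le k-1$, and
$u_i\notin\cl_q(J_i)$ for all $q$. For $j<i$ we have $s(J_i)+s(u_j)\le s(J_i)+s(u_i)\le1$. As
$u_j\notin\ext(J_i)$, either $u_j\in J_i$ or $J_i\cup\{u_j\}$ is dependent in some matroid. In both
cases,
\begin{equation}
\label{eq:closure}
u_j\in\cl_q(J_i)\quad\text{for some }q\in[p].
\end{equation}

Suppose that $p=1$. Then $\cl_1(J_i)$ contains $u_1,\ldots,u_{i-1}$ but not $u_i$. Hence
$\{u_1,\ldots,u_m\}$ is independent. Its first $m-1$ items lie in $\cl_1(J_m)$, which has rank at most
$k-1$. Therefore $m\le k$.

For general $p$, let $t=p(k-1)+1$, and assume towards a contradiction that $m\ge1+p+\cdots+p^{t}$. We
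choose indices $i_1>\cdots>i_{t+1}$ and $q_1,\ldots,q_t\in[p]$. Initially all indices are available.
In step $\ell\le t$, let $i_\ell$ be the largest available index. Choose $q_\ell$ so that
$\cl_{q_\ell}(J_{i_\ell})$ contains the items of at least a $\frac1p$ fraction of the other available
indices, which is possible by~\eqref{eq:closure}. Only these indices remain available. After step
$\ell$ there are at least $1+p+\cdots+p^{t-\ell}$ of them, so an index $i_{t+1}$ remains at the end.

Some $q$ appears $k$ times among $q_1,\ldots,q_t$. Take the corresponding $k$ indices together with
$i_{t+1}$. For any two of these $k+1$ indices, say $j<i$, we have $u_j\in\cl_q(J_i)$. The argument for
$p=1$, applied to the $q$-th matroid, gives $k+1\le k$, a contradiction. Hence
$m<1+p+\cdots+p^t\le(p+1)^t\le(p+1)^{pk}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $x$ be a regularized packing of $S$, and let $y$ and $\kappa$ be as in
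Observation~\ref{obs:kkt}. By Lemma~\ref{lem:spread} we have $\Psi(x)\le\delta|S|$, so
Lemma~\ref{lem:removal} provides $E$ and $c$. Set $c_C=-1$ for every $C\in\supp(x)$ that meets $E$.
Define $\Delta_C=x_Cc_C$ on $\supp(x)$ and $\Delta_C=0$ elsewhere, and let $x'=x+\Delta$. Then $x'$ is
a fractional packing of $S\setminus E$, and $0\le x'\le2x$.

The configurations that meet $E$ have total weight at most $|E|\le k$, so
$\sum_Cx_Cc_C^2\le k+1$. Therefore,
\begin{equation}
\label{eq:second}
\Psi(\Delta)\le\sum_{u\ne v}x(u,v)\sum_{C\supseteq\{u,v\}}x_Cc_C^2
\le k(k-1)\sum_Cx_Cc_C^2\le k^3 .
\end{equation}
The first inequality is the Cauchy--Schwarz inequality. The second holds because $x(u,v)\le1$ and a
configuration contains at most $k(k-1)$ ordered pairs.

Next, we expand the quadratic objective around $x$:
\begin{equation}
\label{eq:expand}
\begin{aligned}
\|x'\|+\kappa\Psi(x')&=\Phi(S)+\sum_C\Delta_C\cdot y(C)+\kappa\Psi(\Delta)\\
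&=\Phi(S)-y(E)+\kappa\Psi(\Delta)\ \le\ \Phi(S)-1+\frac{Kk^3}{|S|}.
\end{aligned}
\end{equation}
The first equality holds because $\Delta$ vanishes outside $\supp(x)$, and on $\supp(x)$ the partial
derivatives equal $y(C)$. The second holds because $\sum_Cx'_Cy(C)=y(S\setminus E)$ and
$\sum_Cx_Cy(C)=y(S)$. The inequality uses~\eqref{eq:second}, and the fact that $y(E)\ge1$
since~\eqref{eq:kkt} is tight for $E$.

If $E=S$, then the left-hand side of~\eqref{eq:expand} is $0=\Phi(\emptyset)$ and we are done.
Otherwise, let $n'=|S\setminus E|\ge1$, so that $|S|\le(k+1)n'$. As $\Psi(x')\le4\Psi(x)\le4\delta|S|$,
the change in the coefficient of the penalty costs
\[
\Big(\frac K{n'}-\frac K{|S|}\Big)\Psi(x')\le\frac{4\delta K|E|}{n'}
\le\frac{4\delta Kk(k+1)}{|S|}\le\frac K{|S|}.
\]
Adding this to~\eqref{eq:expand} gives
$\Phi(S\setminus E)\le\|x'\|+\frac K{n'}\Psi(x')\le\Phi(S)-1+\frac{2Kk^3}{|S|}$.
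\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Suppose that the algorithm opens $m$ bins, and let $I=S_1,\ldots,S_m$ be the sets of unpacked items at
the start of its iterations. Their cardinalities are distinct numbers in $[n]$. The algorithm chooses
a configuration at least as good as the one in Lemma~\ref{lem:progress}. Summing over the iterations,
\[
0=\Phi(\emptyset)\le\Phi(I)-m+2Kk^3\sum_{i\in[m]}\frac1{|S_i|}\le\LP(I)+K\delta-m+2Kk^3(1+\ln n),
\]
where the last inequality uses Lemma~\ref{lem:spread}. The bound on $m$ follows
from~\eqref{eq:params}.

There are at most $(n+1)^k$ configurations and at most $n$ iterations. Each value of $\Phi$ is the
optimum of an explicit convex quadratic program with rational data, at most $(n+1)^k$ variables, and
linear constraints. Such a program can be solved exactly in time polynomial in its encoding
length~\cite{KTK80}.
\end{proof}

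\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:many}]
Run Algorithm~\ref{alg:peel} with the value of $d$ from Lemma~\ref{lem:ladder}, that is, $d=k$ for one
matroid and $d=(p+1)^{pk}$ for $p$ matroids. A membership test takes one comparison of sizes and one
query to each matroid. Every bin holds at most $k$ items, so $n\le k\cdot\OPT$. Both statements now
follow from Theorem~\ref{thm:system}.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:spread}}
\label{app:spread}

\begin{proof}[Proof of Lemma~\ref{lem:substitutes}]
For $J\subseteq S$, let $\theta(J)$ be the $T$-th largest value of $\max\{z_v,0\}$ over
$v\in S\cap\ext(J)$, counted with multiplicity. If there are fewer than $T$ such items, let
$\theta(J)=0$. Define
\[
w_u=\min\{\theta(J)\mid J\subseteq S,\ u\in\ext(J)\}\qquad\forall u\in S .
\]
The minimum is over a non-empty family, since $u\in\ext(\emptyset)$. Clearly $w\in[0,1]^S$, and
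Property~2 holds by definition.

For Property~1, fix $\theta\in(0,1]$ and let $U_\theta=\{u\in S\mid z_u\ge\theta>w_u\}$. Every
$u\in U_\theta$ has a set $J_u$ with $u\in\ext(J_u)$ and $\theta(J_u)<\theta$. Thus $\ext(J_u)$
contains fewer than $T$ items of $U_\theta$. Let $\prec$ be an order in which all ladders have length
at most $d$. Repeatedly select the $\prec$-largest remaining item $u$ of $U_\theta$, and discard all
items of $\ext(J_u)$, including $u$. Each round discards fewer than $T$ items of $U_\theta$. An item
that is selected after $u$ precedes $u$ and lies outside $\ext(J_u)$. Hence the selected items, in
reverse order and with their sets $J_u$, form a ladder. There are therefore at most $d$ rounds, and
$|U_\theta|\le dT$. Since $w\ge0$ and $z\le1$,
\[
z(S)-w(S)\le\sum_{u\in S}\max\{z_u-w_u,0\}=\int_0^1|U_\theta|\,\mathrm d\theta\le dT .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
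Let $u_1,\ldots,u_r$ be the items of $C$ on which $w$ is positive. We may assume that $r\ge1$. We
choose $v_1,\ldots,v_r\in S$ one at a time, so that after step $i$ the items
$v_1,\ldots,v_i,u_{i+1},\ldots,u_r$ are distinct and form a configuration. This holds for $i=0$.

In step $i$, let $J=\{v_1,\ldots,v_{i-1},u_{i+1},\ldots,u_r\}$. Then $u_i\in\ext(J)$, so by
Lemma~\ref{lem:substitutes} there is a set $V_i\subseteq S\cap\ext(J)$ of exactly $T$ items $v$ with
$z_v\ge w_{u_i}$. The set $V_i$ is disjoint from $J$. For each $j<i$, the Cauchy--Schwarz inequality
gives $\sum_{v\in V_i}x(v_j,v)\le\sqrt T\,\beta_{v_j}$. By averaging, we can choose $v_i\in V_i$ with
\begin{equation}
\label{eq:pick}
\sum_{j<i}x(v_j,v_i)\le\frac1{\sqrt T}\sum_{j<i}\beta_{v_j}.
\end{equation}
Since $v_i\in\ext(J)$, the invariant is maintained. At the end, $Q=\{v_1,\ldots,v_r\}$ is a
configuration, and
\[
w(C)\le z(Q)=y(Q)-\frac{4\kappa k}{\sqrt T}\,\beta(Q)
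\le1+4\kappa\sum_{j<i}x(v_j,v_i)-\frac{4\kappa k}{\sqrt T}\,\beta(Q)\le1 .
\]
The first inequality holds because $z_{v_i}\ge w_{u_i}$ for all $i$. The second is~\eqref{eq:kkt},
with the sum ranging over all pairs $1\le j<i\le r$. The last follows by summing~\eqref{eq:pick} over
$i$ and using $r\le k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $x$ be a regularized packing of $S$, and let $y,z,w$ be as in Section~\ref{sec:spread}. Since
$\sum_u\beta_u^2=\Psi(x)$,
\begin{equation}
\label{eq:amgm}
\frac{4k}{\sqrt T}\,\beta(S)\le4k\sqrt{\frac{|S|\,\Psi(x)}T}\le\Psi(x)+\frac{4k^2|S|}T .
\end{equation}
Therefore,
\[
\begin{aligned}
\LP(S)\ \ge\ w(S)\ &\ge\ y(S)-\frac{4\kappa k}{\sqrt T}\,\beta(S)-dT\\
&\ge\ \|x\|+\kappa\Psi(x)-\frac{4Kk^2}T-dT\ =\ \Phi(S)-K\delta .
\end{aligned}
\]
The first inequality is weak duality, using Lemma~\ref{lem:feasible}. The second follows from
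Lemma~\ref{lem:substitutes} and~\eqref{eq:z}. The third follows from Observation~\ref{obs:kkt}
and~\eqref{eq:amgm}. The equality holds because $\frac{4Kk^2}T=dT=\frac{K\delta}2$
by~\eqref{eq:params}.

Finally, $\|x\|\ge\LP(S)$. Hence $\frac K{|S|}\Psi(x)=\Phi(S)-\|x\|\le K\delta$, that is,
$\Psi(x)\le\delta|S|$.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:removal}}
\label{app:removal}

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
Every eigenvalue of $M$ below $\frac12$ corresponds to an eigenvalue of $A$ below $-\frac12$. The
squares of the eigenvalues of $A$ sum to $\Psi(x)\le\delta|S|$. Hence $\dim W\le4\delta|S|$.

Let $y=a+b$. The claims are immediate if $b=0$, so assume otherwise. The spaces $W$ and $W^\perp$ are
invariant under $M$, and all eigenvalues on $W^\perp$ are at least $\frac12$. By~\eqref{eq:M},
\begin{equation}
\label{eq:fast}
\langle\hat y,\hat b\rangle=\|\hat b\|_2^2=b^{\top}Mb\ge\tfrac12|b|^2 .
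\end{equation}
For every $C\in\cF$ we thus have $|\hat b(C)|\le\sqrt k\,|b|\le\sqrt{2k}\,\|\hat b\|_2$. It follows
that $c=\hat b/(\sqrt{2k}\,\|\hat b\|_2)$ belongs to $B$, and so
\[
N(\hat y)\ge\langle c,\hat y\rangle=\frac{\|\hat b\|_2}{\sqrt{2k}} .
\]
Together with~\eqref{eq:fast}, this gives $|b|\le\sqrt2\,\|\hat b\|_2\le2\sqrt k\,N(\hat y)$. By the
triangle inequality and~\eqref{eq:N},
\[
N(\hat a)\le N(\hat y)+\|\hat b\|_2\le(1+\sqrt{2k})\,N(\hat y)\le3\sqrt k\,N(\hat y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lewis}]
If $r=0$, take $\lambda=0$. Otherwise, fix a basis of $X$. This gives vectors $g_C\in\R^r$ that span
$\R^r$, such that the members of $X$ are exactly the functions $C\mapsto g_C^{\top}\xi$ for
$\xi\in\R^r$. Over positive definite $r\times r$ matrices $Q$, consider
\[
H(Q)=\ln\det Q-2\sum_{C\in\cF}x_C\sqrt{1+g_C^{\top}Qg_C}\,.
\]
As the $g_C$ span $\R^r$ and all $x_C$ are positive, the sum is at least a positive constant times the
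square root of the largest eigenvalue of $Q$. So $H$ tends to $-\infty$ when this eigenvalue tends to
infinity. It also tends to $-\infty$ when $Q$ stays bounded and $\det Q\to0$. Hence $H$ attains its
maximum at some positive definite $Q$. Let $\lambda_C=(g_C^{\top}Qg_C)^{1/2}$. The gradient of $H$
vanishes at $Q$, which means that
\begin{equation}
\label{eq:lewis}
Q^{-1}=\sum_{C\in\cF}\frac{x_C}{\sqrt{1+\lambda_C^2}}\;g_Cg_C^{\top}.
\end{equation}

Let $t_C=\lambda_C^2/\sqrt{1+\lambda_C^2}$. Multiplying~\eqref{eq:lewis} by $Q$ and taking the trace
gives $\sum_Cx_Ct_C=r$. Also $\lambda_C(\lambda_C-t_C)\le t_C$, because
$\sqrt{1+\lambda_C^2}\le1+\lambda_C$. This implies $\lambda_C\le t_C+\sqrt{t_C}$. By the
Cauchy--Schwarz inequality, $\sum_Cx_C\lambda_C\le r+\sqrt{r\,\|x\|}$.

Now let $f(C)=g_C^{\top}\xi$ with $\xi\ne0$, and let $\rho=(\xi^{\top}Q^{-1}\xi)^{1/2}$. The
Cauchy--Schwarz inequality gives $|f(C)|\le\lambda_C\,\rho$, and~\eqref{eq:lewis} gives
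$\rho^2=\sum_Cx_Cf(C)^2/\sqrt{1+\lambda_C^2}$. Define
\[
c(C)=\frac{f(C)}{\rho\sqrt{1+\lambda_C^2}}\qquad\forall C\in\cF .
\]
By the last two facts, $|c(C)|\le1$ for all $C$, $\|c\|_2\le1$, and $\langle c,f\rangle=\rho$. Thus
$\rho\le N(f)$, and $|f(C)|\le\lambda_CN(f)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
By Lemma~\ref{lem:parts}, $r=\dim X\le4\delta|S|\le|S|$. Moreover, $\|x\|\le\sum_Cx_C|C|=|S|$. Hence,
by Lemma~\ref{lem:lewis},
\[
\sum_Cx_C\lambda_C\le2\sqrt{r|S|}\le4\sqrt\delta\,|S| .
\]
Also $\beta(S)\le\sqrt{|S|\,\Psi(x)}\le\sqrt\delta\,|S|$. By~\eqref{eq:gamma}, it follows that
$\gamma(S)\le(4k+1)\sqrt\delta\,|S|$. Therefore,
\[
\sum_Cx_C\big(\lambda_C+\gamma(C)\big)=\sum_Cx_C\lambda_C+\gamma(S)\le9k\sqrt\delta\,|S|
=9k\sqrt\delta\sum_Cx_C|C| .
\]
So some $E\in\cF$ satisfies
$\lambda_E+\gamma(E)\le9k\sqrt\delta\,|E|\le9k^2\sqrt\delta=\frac1{15\sqrt k}$.
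\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
The principal submatrix of $A$ indexed by $E$ has Frobenius norm at most $\beta(E)\le\gamma(E)<1$.
Hence the corresponding principal submatrix of $M$ is invertible, and we can extend $y$ so that
\begin{equation}
\label{eq:harmonic}
(My)_u=0\qquad\forall u\in E .
\end{equation}
Let $a$ and $b$ be the slow and fast parts of the extended vector, and let $R=3\sqrt k\,N(\hat y)$. By
Lemmas~\ref{lem:parts} and~\ref{lem:lewis}, we have $|\hat a(C)|\le\lambda_CR$ for all $C\in\cF$, and
$|b|\le R$. Fix $u\in E$. By the Cauchy--Schwarz inequality and~\eqref{eq:gamma},
\begin{equation}
\label{eq:local}
\sum_{C\ni u}x_C|\hat a(C)|+\sum_{v\ne u}x(u,v)\,|b_v|
\le R\sum_{C\ni u}x_C\lambda_C+R\,\beta_u=\gamma_uR .
\end{equation}
By~\eqref{eq:M}, equation~\eqref{eq:harmonic} reads
\[
\sum_{C\ni u}x_C\,\hat a(C)+b_u+\sum_{v\ne u}x(u,v)\,b_v=0 .
\]
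Hence $|b_u|\le\gamma_uR$ by~\eqref{eq:local}. Using~\eqref{eq:local} once more,
\[
\sum_{C\ni u}x_C|\hat y(C)|\le\sum_{C\ni u}x_C|\hat a(C)|+|b_u|+\sum_{v\ne u}x(u,v)\,|b_v|
\le2\gamma_uR .
\]
Summing over $u\in E$, we obtain
\[
\|\hat y\cdot\one_{\cF_1}\|_1\le2\gamma(E)R,\qquad\qquad
|y(E)|\le|\hat a(E)|+\sum_{u\in E}|b_u|\le\big(\lambda_E+\gamma(E)\big)R .
\]
Both claims follow, since $(\lambda_E+\gamma(E))R\le\frac15N(\hat y)$ by Lemma~\ref{lem:choice}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Let $E$ be given by Lemma~\ref{lem:choice}. If $E=S$, there is nothing to prove. Otherwise, define the
\emph{deficit} $D\in\R^{S\setminus E}$ and the set $Z\subseteq\R^{S\setminus E}$ by
\[
D_v=\sum_{C\in\cF_1,\;C\ni v}x_C,\qquad\qquad
Z=\Big\{\Big(\sum_{C\in\cF_0,\;C\ni v}x_Cc_C\Big)_{v\in S\setminus E}~\Big|~c\in B\Big\}.
\]
The configurations in $\cF_0$ cover each $v\in S\setminus E$ with total weight $1-D_v$. So the lemma
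holds if $D\in Z$. The set $Z$ is convex and compact, and the maximum over $Z$ of the inner product
with a vector $y\in\R^{S\setminus E}$ is $N(\hat y\cdot\one_{\cF_0})$. By the separation theorem, it
suffices to show that
\begin{equation}
\label{eq:goal}
\sum_{v\in S\setminus E}D_vy_v\le N(\hat y\cdot\one_{\cF_0})\qquad\forall y\in\R^{S\setminus E}.
\end{equation}
Extend $y$ as in Lemma~\ref{lem:extend}. This changes neither side of~\eqref{eq:goal}. Then
\[
\sum_{v\in S\setminus E}D_vy_v=\sum_{C\in\cF_1}x_C\big(\hat y(C)-y(C\cap E)\big)
=\sum_{C\in\cF_1}x_C\,\hat y(C)-y(E)\le\tfrac35N(\hat y).
\]
The second equality holds because every item of $E$ is covered with total weight one, and only by
configurations in $\cF_1$. The inequality is by Lemma~\ref{lem:extend}. On the other hand, by the
triangle inequality, \eqref{eq:N} and Lemma~\ref{lem:extend},
\[
N(\hat y\cdot\one_{\cF_0})\ge N(\hat y)-\|\hat y\cdot\one_{\cF_1}\|_1\ge\tfrac35N(\hat y).
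\]
This proves~\eqref{eq:goal}.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
First consider the case $L=1$, in which the items are the types. The independent sets are closed under
taking subsets, and every set of fewer than $k$ types is independent. It remains to verify the exchange
axiom for a set $X$ of $k-1$ types and an independent set $Y$ of $k$ types. If $X\subseteq Y$, it is
trivial. Otherwise $|Y\setminus X|\ge2$, and at most one type completes $X$ to a set of sum zero. So
some type in $Y\setminus X$ extends $X$ to an independent set. For general $L$, we replace each element
of this matroid by $L$ parallel copies, which again gives a matroid.

Now take a packing with $m+g$ bins and no exact bin, and let $e$ be the number of its bins with fewer
than $k$ items. Counting the items gives $km\le k(m+g)-e$, so $0\le e\le kg$. The types in a bin of
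$k$ items sum to at most $-1$, and the types in any other bin sum to at most $(k-1)h$. The types of all
items sum to zero. Hence
\[
m\le m+g\le e\big((k-1)h+1\big)\le k^2h\,g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be a large multiple of $j=k/2$, and let $L$ be the least integer for which $m=2hL/k$ satisfies
$m^\eps>k^2h$. Then $m\le(k^2h)^{1/\eps}+h$. As $n=km$, this gives $h=\Omega(n^\eps)$ for fixed $k$
and $\eps$.

Partition $[h]$ uniformly at random into sets of cardinality $j$, and let $\Pi$ consist of the sets
$P\cup(-P)$, where $P$ ranges over the parts. Using each member of $\Pi$ for $L$ bins gives a packing
in $m$ bins. The matroid has rank $k$, so $\OPT=m$. Since $m^{1-\eps}<\frac m{k^2h}$,
Lemma~\ref{lem:hard} shows that every packing in at most $\OPT+\OPT^{1-\eps}$ bins has an exact bin.
In a feasible packing, the set of types of every exact bin belongs to $\Pi$.

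Suppose that the algorithm makes at most $q$ queries on these instances, and fix its random bits. Run
it with the oracle of $\cM_\emptyset$, stopping it if it attempts more than $q$ queries. Record the set
of types of each query. If the run outputs a partition that has an exact bin, also record the set of
types of the first such bin. At most $q+1$ sets are recorded, and they do not depend on $\Pi$.

If no recorded set belongs to $\Pi$, then the run on $\cM_\Pi$ is identical. In that case it fails,
because it does not produce an exact bin, or its first exact bin is dependent. A fixed set of types
belongs to $\Pi$ with probability at most $1/\binom{h-1}{j-1}$. Averaging over the random bits, we get
\[
\frac12\le\frac{q+1}{\binom{h-1}{j-1}} .
\]
Hence $q=\Omega(h^{j-1})=\Omega\big(n^{\eps(k/2-1)}\big)$.
\end{proof}

For Proposition~\ref{prop:tight} we use the theorem of Newman, Neiman and Nikolov~\cite{NNN12}, in the
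form for odd colorings that is stated in~\cite{EPR13}.

\begin{theorem}[\cite{NNN12,EPR13}]
\label{thm:nnn}
For every $\ell\ge1$ and $h=3^\ell$ there are permutations $\pi_1,\pi_2,\pi_3$ of $[h]$ with the
following property. If $\chi$ maps $[h]$ to the odd integers and $\chi([h])\le-1$, then
$\chi(\pi_r([i]))\le-\frac{\ell+2}3$ for some $r\in[3]$ and $i\in[h]$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Take the permutations of Theorem~\ref{thm:nnn}. The items are the pairs $(r,i)$, where $r\in[3]$ is the
\emph{class} of the item and $i\in\{2,4,\ldots,h-1\}$. A symbol $a\in[h]$ \emph{accepts} $(r,i)$ if
$a\in\pi_r([i])$. A configuration is a non-empty set with at most one item of each class, all of whose
items are accepted by one symbol. Order the items by class, and within a class by decreasing $i$. If an
item extends a set $J$, then so does every earlier item of its class. So a ladder has at most one item
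of each class, and we have a $(3,3)$-system with $n=\frac32(h-1)$ items.

For each symbol $a$, form the set of all items $(r,i)$ with $a\in\{\pi_r(i-1),\pi_r(i)\}$. Giving
weight $\frac12$ to each such non-empty set yields a fractional packing. Hence $\LP(I)\le\frac h2$.

Now consider a packing in $m$ bins, and label each bin by a symbol that accepts all of its items. Let
$\chi(a)$ be twice the number of bins labeled $a$, minus one. For $r\in[3]$ and $i\in[h]$, the
$\lfloor i/2\rfloor$ items $(r,i')$ with $i'\le i$ lie in distinct bins whose labels belong to
$\pi_r([i])$. Therefore $\chi(\pi_r([i]))\ge-1$. In particular, $\chi([h])=2m-h=2t-1$ for an integer
$t\ge0$. Subtract $2t$ from one value of $\chi$. The total becomes $-1$, and every prefix sum remains at
least $-1-2t$. By Theorem~\ref{thm:nnn}, $1+2t\ge\frac{\ell+2}3$. We conclude that
$m-\LP(I)\ge t-\frac12\ge\frac{\ell-4}6=\Omega(\log n)$.
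\end{proof}

\end{document}
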